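\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\dtext}[1]{\emph{\textbf{#1}}}
\newcommand{\imp}[2]{\smallskip\noindent$\boxed{\textbf{#1}\Rightarrow\textbf{#2}}$\quad}

\title[Iterated twisted tensor products by sorting]{On iterated twisted tensor products of algebras and the sorting of words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jara, L\'opez Pe\~na, Panaite and Van Oystaeyen that the hexagon equation allows twisted tensor products of algebras to be iterated, for three factors and for any number of them. The hypotheses say that a word of three letters is sorted by only one linear map. A brief induction extends this to all words, and each identity required by the construction is a special case. No diagram chase and no induction on the number of factors is needed. We also shorten the proof of their invariance under twisting, and drop one of its hypotheses.
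\end{abstract}

\maketitle

\section*{Introduction}

In noncommutative geometry, a product of two spaces can be represented by a twisted tensor product of algebras (cf.\ \cite{CSV}, \cite{VV}), in which a map $B\ot A\to A\ot B$ prescribes how the two factors pass each other. A product of spaces should admit any number of factors and should not depend on their grouping. Jara, L\'opez Pe\~na, Panaite and Van Oystaeyen found what is needed for this. For three algebras it is a hexagon equation between the twisting maps \cite[Theorem 2.1]{JLPV}, and by their Coherence Theorem \cite[Theorem 2.9]{JLPV} no further condition appears for more factors.

Their proof goes in stages. It starts from the associativity of a product of two factors and treats three factors by computations with braid diagrams. Another computation shows that the hexagon equation survives the merging of two factors, and an induction on the number of factors follows. Cheng \cite{Cheng} proved the corresponding theorem for Beck's distributive laws \cite{Beck} along the same lines, and related it to the iteration of Street's $2$--category of monads \cite{Street}. Extensions to weak distributive laws were given by B\"ohm \cite{Bohm} and Goy \cite{Goy}. Lebed \cite{Lebed} observed that associativity, the two twisting conditions and the hexagon equation can be treated as four instances of one Yang--Baxter equation.

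Our aim is to replace all of these stages by a single lemma. Twisting maps interchange adjacent tensor factors that are in the wrong order, and products merge adjacent factors from the same algebra. The lemma says that all ways of sorting a tensor product by these two operations give the same linear map. The identities to be proved, including associativity for two factors, all compare two such sortings, so none of them has to be computed.

The method is the classical argument of Newman \cite{Newman}, familiar to algebraists from Bergman's diamond lemma \cite{Bergman}. The closest earlier work is that of Kozen \cite{Kozen}, who applied it to the composition of two monads; the two--factor case of our lemma is contained in his argument. The axioms of iterated distributive laws also appear, in the language of higher rewriting, in \cite[\S C.3.3]{Poly}. What we add is that the hexagon is the only new overlap for any number of factors, that sorting blocks of letters gives all the iterated twisting maps at once, and that units can be left out of the rewriting. No result from these works is assumed.

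In the Preliminaries we recall the definitions and translate the axioms into words. Section \ref{sec:main} contains the lemma, the theorem on three factors and the Coherence Theorem. Section \ref{sec:invar} is a short supplement on the other principal result of \cite{JLPV}, the invariance under twisting.

We work over a commutative ring $k$, and write $\ot$ for $\ot_k$. Algebras are associative, and have a unit only when we say so. The product of $A$ is $\mu_A$, and the name of a module also denotes its identity map.

\section{Preliminaries}\label{sec:prelim}

\subsection{Twisted tensor products of algebras}

For algebras $A$ and $B$, a \dtext{twisting map} is a linear map $R:B\ot A\to A\ot B$ satisfying
\begin{align}
R\circ(B\ot\mu_A)&=(\mu_A\ot B)\circ(A\ot R)\circ(R\ot A),\label{tw1}\\
R\circ(\mu_B\ot A)&=(A\ot\mu_B)\circ(R\ot B)\circ(B\ot R).\label{tw2}
\end{align}
We write $R(b\ot a)=a_R\ot b_R$, with summation understood. The \dtext{twisted tensor product} $A\ot_RB$ is $A\ot B$ with the product
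\[
\mu_R=(\mu_A\ot\mu_B)\circ(A\ot R\ot B).
\]
The map $R$ is \dtext{unital} if $A$ and $B$ have units and $R$ acts as the flip whenever one of its arguments is $1$. In that case $1\ot1$ is a unit for $\mu_R$, and $(1\ot b)(a\ot 1)=R(b\ot a)$.

The \dtext{hexagon equation} for twisting maps $R_1:B\ot A\to A\ot B$, $R_2:C\ot B\to B\ot C$ and $R_3:C\ot A\to A\ot C$ is
\begin{equation}\label{hex}
(A\ot R_2)\circ(R_3\ot B)\circ(C\ot R_1)=(R_1\ot C)\circ(B\ot R_3)\circ(R_2\ot A).
\end{equation}
A \dtext{compatible system} consists of algebras $A_1,\dots,A_n$ and twisting maps $R_{ij}:A_j\ot A_i\to A_i\ot A_j$, for $i<j$, such that $R_{ij},R_{jl},R_{il}$ satisfy the hexagon equation whenever $i<j<l$.

\subsection{Words and sortings}

Fix a compatible system. To a nonempty word $w=i_1\cdots i_m$ in the letters $1,\dots,n$ we attach $A_w=A_{i_1}\ot\dots\ot A_{i_m}$. A \dtext{move} at position $p$ is possible when $i_p\geq i_{p+1}$. It changes these two letters by one of the rules
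\[
ji\to ij\quad(j>i),\qquad\qquad ii\to i,
\]
and it acts on $A_w$ by applying $R_{ij}$, respectively $\mu_{A_i}$, to the corresponding two factors. A \dtext{sorting} of $w$ is a sequence of moves from $w$ to a strictly increasing word, which must be the list $\bar w$ of the distinct letters of $w$. We say that the composite map $A_w\to A_{\bar w}$ \dtext{sorts} $w$.

If we read $w$ as an integer written in base $n+1$, every move lowers it. Only strictly increasing words admit no move, so every word has a sorting.

A word of three letters admits two moves exactly when it is weakly decreasing. There are four types of such words, shown below with $i<j<l$. In each row the two sortings give the same map, because this equality is precisely the axiom named on the right.
\begin{equation}\label{table}
\begin{array}{l|l|l}
\text{first move at position }1&\text{first move at position }2&\text{axiom}\\ \hline
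iii\to ii\to i&iii\to ii\to i&\text{associativity}\\
jii\to iji\to iij\to ij&jii\to ji\to ij&\eqref{tw1}\\
jji\to ji\to ij&jji\to jij\to ijj\to ij&\eqref{tw2}\\
lji\to jli\to jil\to ijl&lji\to lij\to ilj\to ijl&\eqref{hex}
\end{array}
\end{equation}

\section{Iterated twisted tensor products}\label{sec:main}

We first pass from words of three letters to arbitrary words.

\begin{lemma}\label{sort}
In a compatible system, all sortings of a word $w$ give the same map $N_w:A_w\to A_{\bar w}$.
\end{lemma}

\begin{proof}
We use induction on $w$, read as an integer. If $w$ admits no move there is nothing to prove. Otherwise, by the induction hypothesis, the map given by a sorting depends only on its first move. So, given moves at positions $p<q$, it suffices to find two sortings which begin with these moves and give the same map.

If $q>p+1$, the moves act on disjoint tensor factors, and we perform both, in either order. If $q=p+1$, they act on a weakly decreasing subword of three letters, and we follow the two sequences in its row of \eqref{table}. In both cases we reach the same word by the same map. We finish both sequences with one and the same sorting of that word.
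\end{proof}

Moves on a subword are also moves on the whole word, and $f\ot g$ is obtained by applying $f$ and then $g$ to their respective factors. Therefore the lemma has the following consequence:
\begin{equation}\label{principle}
\parbox{0.82\textwidth}{\emph{If $w'$ is strictly increasing, any map $A_w\to A_{w'}$ built from sorting maps and identities by tensor products and composition is equal to $N_w$.}}
\end{equation}
For instance, two algebras and a twisting map $R$ form a compatible system, and both sides of the associative law for $\mu_R$ sort $12\,12\,12$. Thus $A\ot_RB$ is an algebra.

Now let $A,B,C$ be algebras with twisting maps $R_1:B\ot A\to A\ot B$, $R_2:C\ot B\to B\ot C$ and $R_3:C\ot A\to A\ot C$, and put
\begin{align*}
T_1&=(A\ot R_2)\circ(R_3\ot B):\ C\ot(A\ot_{R_1}B)\to(A\ot_{R_1}B)\ot C,\\
T_2&=(R_1\ot C)\circ(B\ot R_3):\ (B\ot_{R_2}C)\ot A\to A\ot(B\ot_{R_2}C).
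\end{align*}

\begin{theorem}[{\cite[Theorem 2.1]{JLPV}}]\label{three}
Consider the conditions:
\begin{enumerate}
\item $T_1$ is a twisting map.
\item $T_2$ is a twisting map.
\item $R_1,R_2,R_3$ satisfy the hexagon equation \eqref{hex}.
\end{enumerate}
Condition $(3)$ implies $(1)$, $(2)$ and the equality of algebras
\[
(A\ot_{R_1}B)\ot_{T_1}C=A\ot_{T_2}(B\ot_{R_2}C).
\]
If $R_1,R_2,R_3$ are unital, the three conditions are equivalent, and when they hold $T_1$ and $T_2$ are unital.
\end{theorem}

\begin{proof}\hfill

\imp{3}{1, 2} Number the algebras $A,B,C$ as $1,2,3$. The maps $\mu_{R_1}$, $\mu_{R_2}$, $T_1$, $T_2$ sort $1212$, $2323$, $312$, $231$, respectively. Both sides of each identity below are built from these maps, $\mu_A$ and $\mu_C$. They start at the word shown and end at $123$, so they are equal by \eqref{principle}.
\[
\begin{array}{c|c|c|c|c}
\eqref{tw1}\text{ for }T_1&\eqref{tw2}\text{ for }T_1&\eqref{tw1}\text{ for }T_2&\eqref{tw2}\text{ for }T_2&\mu_{T_1}=\mu_{T_2}\\ \hline
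3\,12\,12&3\,3\,12&23\,1\,1&23\,23\,1&123\,123
\end{array}
\]

From now on assume that $R_1,R_2,R_3$ are unital. If one argument of $T_1$ or $T_2$ is the unit, both maps composing it act as flips, which gives the unit conditions. For the converse implications we insert units, as in \cite{JLPV}.

\imp{1}{3} Evaluating \eqref{tw1} for $T_1$ at $c\ot(1\ot b)\ot(a\ot1)$ gives
\[
T_1\bigl(c\ot R_1(b\ot a)\bigr)=R_1(b_{R_2}\ot a_{R_3})\ot(c_{R_2})_{R_3},
\]
which is \eqref{hex} at $c\ot b\ot a$.

\imp{2}{3} Evaluating \eqref{tw2} for $T_2$ at $(1\ot c)\ot(b\ot1)\ot a$ gives
\[
T_2\bigl(R_2(c\ot b)\ot a\bigr)=(a_{R_1})_{R_3}\ot R_2(c_{R_3}\ot b_{R_1}),
\]
which is the same equation with its sides exchanged.
\end{proof}

The converse implications do require some hypothesis of this kind.

\begin{example}
Let $k\neq0$, and give $A=k^2$ and $B=C=k$ the zero products. All linear maps $R_1,R_2,R_3$ are then twisting maps, and so are $T_1$ and $T_2$. Take $R_2$ to be the identity of $k$, and view $R_1$ and $R_3$ as $2\times2$ matrices. The hexagon equation says that these matrices commute, which need not happen.
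\end{example}

We turn to a compatible system of any size. To \dtext{merge} $A_{j-1}$ and $A_j$ is to replace them by their twisted tensor product, whose maps with the remaining algebras $A_i$ are given by the formulae for $T_2$ and $T_1$:
\begin{align*}
&(R_{i,j-1}\ot A_j)\circ(A_{j-1}\ot R_{ij})&&\text{for } i<j-1,\\
&(A_{j-1}\ot R_{ji})\circ(R_{j-1,i}\ot A_j)&&\text{for } i>j.
\end{align*}
The maps between the remaining algebras are unchanged.

All the products and maps obtained by repeated merging can be written down in advance. For strictly increasing words $u,v$, write $u<v$ if every letter of $u$ is smaller than every letter of $v$, and define
\[
\mu_u=N_{uu}:A_u\ot A_u\to A_u,\qquad R_{u,v}=N_{vu}:A_v\ot A_u\to A_u\ot A_v\quad(u<v).
\]
For single letters these are the given products and twisting maps. The following statement contains \cite[Theorem 2.9]{JLPV}.

\begin{theorem}[Coherence Theorem]\label{coherence}
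In a compatible system, the following hold whenever $u$, $v$, $w$ are strictly increasing words:
\begin{enumerate}
\item $(A_u,\mu_u)$ is an algebra.
\item If $u<v$, then $R_{u,v}$ is a twisting map and $A_u\ot_{R_{u,v}}A_v=A_{uv}$ as algebras.
\item If $u<v<w$, then $R_{u,v},R_{v,w},R_{u,w}$ satisfy the hexagon equation, and
\begin{align*}
R_{uv,w}&=(A_u\ot R_{v,w})\circ(R_{u,w}\ot A_v),\\
R_{u,vw}&=(R_{u,v}\ot A_w)\circ(A_v\ot R_{u,w}).
\end{align*}
\end{enumerate}
Consequently, merging two neighbours yields again a compatible system, and every sequence of $n-1$ mergings yields the same algebra, namely $A_{12\cdots n}$. If all the $R_{ij}$ are unital, so are all the $A_u$ and $R_{u,v}$.
\end{theorem}

\begin{proof}
Each identity in (1)--(3) is an instance of \eqref{principle}. The word is $uuu$ for (1). For (2), the words are $vuu$, $vvu$ and $uvuv$. For (3), they are $wvu$, $wuv$ and $vwu$.

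Cut $12\cdots n$ into consecutive blocks $u_1<\dots<u_m$. By (1)--(3), the algebras $A_{u_s}$ and the maps $R_{u_s,u_t}$ form a compatible system. By (2) and the formulae in (3), merging two neighbours in it gives the system obtained by erasing the cut between their blocks. The original system has all $n-1$ cuts, and erasing them in any order leaves $A_{12\cdots n}$.

Finally, let the $R_{ij}$ be unital. Every move in a sorting of $vu$ interchanges a letter of $v$ with a letter of $u$. Hence, if one argument of $R_{u,v}$ is $1\ot\dots\ot1$, all these moves act as flips, and so does $R_{u,v}$. Applying (2) one letter at a time then shows that $1\ot\dots\ot1$ is the unit of $A_u$.
\end{proof}

\begin{remark}
These proofs use only the functoriality of $\ot$, once the insertion of $1$ is read as composition with a unit morphism. They are therefore valid in any strict monoidal category. For a category of endofunctors, Theorem \ref{coherence} gives Cheng's theorem on iterated distributive laws \cite[Theorem 2.1]{Cheng}.
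\end{remark}

\section{Invariance under twisting}\label{sec:invar}

The next statement is \cite[Theorem 4.7]{JLPV} without its hypothesis on $\lambda(aa')$, a relation which had to be verified in the applications (cf.\ \cite{Panaite}). The proof is the usual argument that a factorization of an algebra gives a twisting map, as in \cite{CSV}.

\begin{theorem}\label{invar}
Let $A,B$ be unital algebras, $R:B\ot A\to A\ot B$ a twisting map, and $A'=(A,*)$ a second algebra structure on $A$ with the same unit. Let $\rho(a)=a_{(0)}\ot a_{(1)}$ and $\lambda(a)=a_{[0]}\ot a_{[1]}$ be linear maps $A\to A\ot B$ such that $\rho:A'\to A\ot_RB$ is multiplicative and
\begin{equation}\label{inverse}
(a_{(0)})_{[0]}\ot(a_{(0)})_{[1]}a_{(1)}=a\ot1=(a_{[0]})_{(0)}\ot(a_{[0]})_{(1)}a_{[1]}.
\end{equation}
Then the formula
\[
R'(b\ot a)=((a_{(0)})_R)_{[0]}\ot((a_{(0)})_R)_{[1]}\,b_R\,a_{(1)}
\]
defines a twisting map $R':B\ot A'\to A'\ot B$, and
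\[
\varphi:A'\ot_{R'}B\to A\ot_RB,\qquad a\ot b\mapsto a_{(0)}\ot a_{(1)}b,
\]
is an isomorphism of algebras. If $R$ is unital and $\rho(1)=1\ot1$, then $R'$ is unital.
\end{theorem}

\begin{proof}
Multiply elements of $A\ot_RB$ by elements of $B$ using $N_{212}$ and $N_{122}$, that is, $b(a\ot b')=a_R\ot b_Rb'$ and $(a\ot b')b=a\ot b'b$. By \eqref{principle}, such products need no parentheses. The maps $\varphi(a\ot b)=\rho(a)b$ and $\psi(a\ot b)=\lambda(a)b$ are right $B$--linear, so \eqref{inverse} says that they are mutually inverse. The definition of $R'$ reads $R'(b\ot a)=\psi(b\rho(a))$, or equivalently
\[
b\,\rho(a)=\varphi R'(b\ot a)=\rho(a_{R'})\,b_{R'}.
\]
Applying this rule, with $r'$ a second copy of $R'$, we get
\begin{align*}
\varphi R'(b\ot a*a')&=b\,\rho(a)\rho(a')=\varphi\bigl(a_{R'}*a'_{r'}\ot(b_{R'})_{r'}\bigr),\\
\varphi R'(bb'\ot a)&=bb'\rho(a)=\varphi\bigl((a_{R'})_{r'}\ot b_{r'}b'_{R'}\bigr),\\
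\varphi(a\ot b)\,\varphi(a'\ot b')&=\rho(a)\,b\,\rho(a')\,b'=\varphi\bigl(a*a'_{R'}\ot b_{R'}b'\bigr).
\end{align*}
Since $\varphi$ is injective, the first two lines give \eqref{tw1} and \eqref{tw2} for $R'$. The third says that $\varphi$ is multiplicative. Under the last hypothesis, $\varphi R'(1\ot a)=\rho(a)=\varphi(a\ot1)$ and $\varphi R'(b\ot1)=1\ot b=\varphi(1\ot b)$, so $R'$ is unital.
\end{proof}

\begin{remark}
In \cite[Theorem 4.4]{JLPV} the second product is $a*a'=a_{(0)}(a_{(1)}\cdot a')$, for a linear map $b\ot a\mapsto b\cdot a$ from $B\ot A$ to $A$. The hypotheses there include \eqref{inverse}, $\rho(a*a')=\rho(a)\rho(a')$, $\rho(1)=1\ot1$, $1\cdot a=a$ and $a_{(0)}(a_{(1)}\cdot1)=a$. The last three make $1$ a unit for $*$. The last one also says that $a\ot b\mapsto a(b\cdot1)$ is a left inverse of $\rho$, so $*$ inherits associativity from $A\ot_RB$. That theorem is thus a case of Theorem \ref{invar} as well.
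\end{remark}

\end{document}
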